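# Exact fourth-order virial coefficient of the trapped equal-mass two-component Fermi gas at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact expression, valid at every temperature, for the fourth-order virial coefficient $b_4$ of the equal-mass unitary Fermi gas in an isotropic harmonic trap. It gives the $(3,1)$ and $(2,2)$ contributions in terms of the four-body problem at zero energy in free space. For equal masses, this proves the formula conjectured by Endo and Castin in 2016, which has so far been supported by numerical comparison. The derivation maps each multiple-scattering loop in the trap onto a free-space loop closed by a dilation. It needs neither the energy spectra nor a continuation to complex scaling exponents. We also show that the determinants in the formula exist and that the high-temperature expansion of $b_4$ converges. Combined with the published numerical evaluation of these determinants, the result implies that $b_4$ changes sign as a function of temperature.

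## I. Introduction

The virial expansion connects the thermodynamics of a strongly interacting gas to few-body physics. It is especially useful for the two-component Fermi gas at unitarity, where the interaction has zero range and infinite $s$-wave scattering length. In an isotropic trap of angular frequency $\Omega$, the grand partition functions of the interacting and non-interacting gas are related by

$$\ln(\Xi/\Xi^{\rm ni})=Q_1\sum_{n_1,n_2\ge1}b_{n_1,n_2}\,\zeta_1^{n_1}\zeta_2^{n_2}.\tag{1}$$

Here the $\zeta_i$ are the fugacities, $Q_1=[2\sinh(\tilde\omega/2)]^{-3}$ and $\tilde\omega=\hbar\Omega/(k_BT)$. For equal masses the fourth-order coefficient is $b_4=b_{3,1}+b_{2,2}/2$. Its high-temperature limit $b_4^{(0)}$ gives the coefficient of the homogeneous gas, $b_4^{\rm hom}=8b_4^{(0)}$ [1].

Rakshit, Daily and Blume [2] obtained $b_4$ for $k_BT\lesssim2\hbar\Omega/3$ from several hundred four-body energies and found it to be negative. Their extrapolation gave $b_4^{\rm hom}=-0.016(4)$, whereas experiments gave positive values [3,4]. They suggested that $b_4$ changes sign at a temperature beyond the reach of their spectra. An approximate diagrammatic calculation [5], path integral Monte Carlo simulations [6] and extrapolations in the imaginary-time step [7,8] later gave positive high-temperature limits.

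At third order an exact integral representation is known [9,10]. Guided by it, Endo and Castin [11,12] conjectured that

$$b_{3,1}=I_{3,1},\qquad b_{2,2}=I_{2,2}+\frac{1}{32\cosh\tilde\omega\,\cosh^3(\tilde\omega/2)},\tag{2}$$

$$I_{n_1,n_2}=\sum_{L,\Pi}\left(L+\tfrac12\right)\int_{-\infty}^{\infty}\frac{dS}{2\pi}\,\frac{\sin\tilde\omega S}{\sinh\tilde\omega}\,\frac{d}{dS}\ln\det M^{(L,\Pi)}_{n_1,n_2}(iS).\tag{3}$$

The operator $M$ describes the zero-energy four-body problem in free space at angular momentum $L$, parity $\Pi$ and imaginary scaling exponent $iS$ [11,13]. The residue argument used at third order does not carry over, because the analytic structure of $\det M$ is not known well enough [14]. Equation (2) agrees with the numerical results of Refs. [6–8], but we know of no derivation.

This paper derives Eq. (2) for equal masses and all $\tilde\omega>0$. Two of the ingredients are old ideas: the conformal equivalence of trapped and free motion [15–17], and the subtraction of subsystem contributions from a multiple-scattering expansion [18–20]. We also use the stability bounds of Moser and Seiringer [21]. The new steps are an exact identity for each loop of the expansion and a trace bound that allows the loops to be summed.

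Section II defines the model and its loop expansion. Section III maps the loops to free space. Section IV sums them and determines $b_4$, and Sec. V summarizes. The supporting estimates are proved in three appendices.

## II. System under study and multiple-scattering approach

We set $\hbar=m=1$ and $\beta=1/(k_BT)$, and separate off the center of mass. Two unlike atoms at the same point are called the pair, and the other two atoms the spectators. Such configurations form a six-dimensional contact space. Functions on this space are called charges. We denote its oscillator Hamiltonian by $h$ and the exchange of the two spectators by $P$.

Let $H_0$ be the non-interacting relative Hamiltonian and $G(z)=(H_0+z)^{-1}$. Let $\gamma$ restrict a wave function to the contact space and multiply it by $(4\pi N_p)^{1/2}$, where $N_p$ is the number of interacting pairs. The zero-range Hamiltonian $H$ is defined in the standard way [22,23] by

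$$(H+z)^{-1}=G+G\gamma^\dagger\,\Gamma(z)^{-1}\gamma G,\qquad \Gamma(z)=-[\gamma G\gamma^\dagger]_{\rm reg}=D(z)+X(z).\tag{4}$$

The regularization drops the $1/r$ divergence, which imposes the Bethe–Peierls condition at infinite scattering length. For $z>0$, $\Gamma$ is the Friedrichs extension from smooth charges, so no three- or four-body parameter enters.

The operator $D$ describes repeated scattering of the same pair. The two-body solution [24] can be written as

$$D(z)^{-1}=\int_0^\infty d\sigma\,e^{-z\sigma}\,\mathcal T(\sigma),\qquad \mathcal T(\sigma)=\left(\frac{\Omega}{\pi\sinh\Omega\sigma}\right)^{1/2}e^{-\sigma h}.\tag{5}$$

The operator $X$ is a sum of exchange terms

$$X_c(z)=\int_0^\infty d\sigma\,e^{-z\sigma}\,\mathcal X_c(\sigma),\qquad c=1,2,3.\tag{6}$$

The kernel of $\mathcal X_c(\sigma)$ is $\pm4\pi$ times that of $P_ce^{-\sigma H_0}$, with both arguments in the contact space. The permutation $P_1$ ($P_2$) exchanges spectator 2 (1) with an atom of the pair and carries the plus sign. The permutation $P_3$ exchanges the pair with the two spectators and carries the minus sign. We need the four systems of Table I.

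*Table I. Exchange operators of the systems considered.*

| Label | System | $X$ | Charges |
|---|---|---|---|
| $3,1$ | $(3,1)$ | $X_1+X_2$ | odd under $P$ |
| $2,2$ | $(2,2)$ | $X_1+X_2+X_3$ | all |
| $\rm t$ | $(2,1)$ and a distinguishable non-interacting atom | $X_1$ | all |
| $\rm pp$ | two identical pairs without mutual interaction | $X_3$ | all |

Free-space operators ($\Omega=0$) carry a superscript f. Let $\vec k_1$ and $\vec k_2$ be the spectator momenta, $\vec p=\vec k_1+\vec k_2$ and $\vec q=(\vec k_1-\vec k_2)/2$. Then

$$
\begin{aligned}
D^{\rm f}&=(z+p^2/2+q^2)^{1/2},\qquad X_2^{\rm f}=PX_1^{\rm f}P,\\
(X_1^{\rm f}\xi)(\vec k_1,\vec k_2)&=\frac1{2\pi^2}\int\frac{d^3k'\;\xi(\vec k_1,\vec k')}{z+[k_1^2+k_2^2+k'^2+(\vec k_1+\vec k_2+\vec k')^2]/2},\\
(X_3^{\rm f}\xi)(\vec p,\vec q)&=-\frac1{2\pi^2}\int\frac{d^3q'\;\xi(-\vec p,\vec q\,')}{z+p^2/2+q^2+q'^2}.
\end{aligned}\tag{7}
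$$

Each $X_c^{\rm f}$ conserves one momentum $\vec u_c$ up to a sign, namely $\vec u_1=\vec k_1$, $\vec u_2=\vec k_2$ and $\vec u_3=\vec p$.

Define $w=(z/2+p^2/4)^{1/2}\le D^{\rm f}$. In our notation, Secs. 4 and 5 of Ref. [21] prove for equal masses that

$$D^{\rm f}+X_3^{\rm f}\ge w,\qquad X_1^{\rm f},X_2^{\rm f}\ge-\kappa w,\qquad \kappa<\tfrac12 .\tag{8}$$

Their estimate is $\kappa\approx0.427$. The bounds are stated for $z>0$ and extend to $z=0$ by continuity. We also have

$$X_3^{\rm f}\le D^{\rm f},\qquad X_1^{\rm f},X_2^{\rm f}\le Cw,\tag{9}$$

where $C$ denotes a constant that may change from line to line. The first inequality follows from Eq. (8) because the kernel of $X_3^{\rm f}$ has a fixed sign. For the second, the kernel at fixed $\vec u_c$ is at most $C/(p^2+p'^2)$, and the Schur test with the function $p^{-2}$ applies.

We now introduce a coupling constant through $\Gamma_g=D+gX$. For each system in Table I, Appendix A constructs a function $Z(g)$ that is continuous on $[0,1]$ and analytic in a complex neighborhood of $[0,1)$. Its end values are

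$$Z(1)={\rm Tr}\,(e^{-\beta H}-e^{-\beta H_0}),\qquad Z(0)=b_{1,1}\,{\rm Tr}\,e^{-\beta h},\tag{10}$$

where $b_{1,1}=1/[2\cosh(\tilde\omega/2)]$. Its Taylor series at $g=0$ is

$$\delta Z(g)\equiv Z(g)-Z(0)=\sum_{j\ge1}\frac{(-g)^j}{j}\sum_{W}\mathcal C[W].\tag{11}$$

The inner sum runs over the words $W=c_j\cdots c_1$ in the indices that occur in $X$. Each word contributes the loop

$$\mathcal C[W]=\beta\int_{\sigma_i>0} d^{2j}\sigma\;\delta\Big(\beta-\sum_i\sigma_i\Big)\,{\rm Tr}\big[\mathcal X_{c_j}(\sigma_{2j})\mathcal T(\sigma_{2j-1})\cdots\mathcal X_{c_1}(\sigma_2)\mathcal T(\sigma_1)\big].\tag{12}$$

For the $(3,1)$ system the projector $\mathcal A=(1-P)/2$ is inserted in the trace. We use the series only near $g=0$ and do not assume that it converges at $g=1$.

## III. Mapping of the trapped loops to free space

We use mass-scaled coordinates $y$ on the contact space and leave its dimension $d$ general. Let $(V_t\xi)(y)=e^{dt/2}\xi(e^ty)$ be the unitary dilation. To each imaginary time $\tau$ we assign

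$$\bar\tau=\frac{e^{2\Omega\tau}}{2\Omega},\qquad U(\tau)=e^{\Omega y^2/2}\,V_{\Omega\tau}.$$

Since $\bar\tau-\bar\tau'=e^{\Omega(\tau+\tau')}\sinh[\Omega(\tau-\tau')]/\Omega$, comparison of the Gaussian kernels gives

$$e^{-(\tau-\tau')h}=U(\tau)\,e^{-(\bar\tau-\bar\tau')h^{\rm f}}\,U(\tau')^{-1}.\tag{13}$$

This is Niederer's transformation [15] in imaginary time. It also holds for $H_0$, with $d+3$ in place of $d$, and it commutes with permutations. Therefore

$$
\begin{aligned}
\mathcal T(\tau-\tau')&=e^{\Omega(\tau+\tau')/2}\;U(\tau)\,\mathcal T^{\rm f}(\bar\tau-\bar\tau')\,U(\tau')^{-1},\\
\mathcal X_c(\tau-\tau')&=e^{3\Omega(\tau+\tau')/2}\,U(\tau)\,\mathcal X_c^{\rm f}(\bar\tau-\bar\tau')\,U(\tau')^{-1}.
\end{aligned}\tag{14}
$$

We insert Eq. (14) into Eq. (12), with $\tau_1=0$ and $\tau_{i+1}=\tau_i+\sigma_i$. Each of the times $\tau_2,\dots,\tau_{2j}$ belongs to one $\mathcal T$ and one $\mathcal X$. It thus acquires the factor $e^{2\Omega\tau_i}$, which is exactly the Jacobian $d\bar\tau_i/d\tau_i$. The end point $\tau_{2j+1}=\beta$ contributes $e^{3\tilde\omega/2}$. All operators $U$ cancel except for $U(0)^{-1}U(\beta)=V_{\tilde\omega}$.

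The new intervals $s_i=\bar\tau_{i+1}-\bar\tau_i$ add up to $(e^{2\tilde\omega}-1)/(2\Omega)$, and the integrand is homogeneous of degree $-2j$ in them. Rescaling their sum to one gives

$$
\begin{aligned}
\mathcal C[W]&=\frac{2\Omega\beta\,e^{3\tilde\omega/2}}{e^{2\tilde\omega}-1}\,\Phi=\frac{\tilde\omega\,e^{\tilde\omega/2}}{\sinh\tilde\omega}\,\Phi,\\
\Phi&=\int d^{2j}s\;\delta\Big(1-\sum_is_i\Big)\,{\rm Tr}\big[V_{\tilde\omega}\mathcal X^{\rm f}_{c_j}(s_{2j})\cdots\mathcal T^{\rm f}(s_1)\big].
\end{aligned}\tag{15}
$$

The trace denotes a convergent Gaussian integral over the diagonal, which can equally be evaluated in momentum space.

Next we relate $\Phi$ to the zero-energy problem. In the rest of the main text, all free-space operators and $w$ are taken at $z=0$. Define

$$K_c=(D^{\rm f})^{-1/2}X_c^{\rm f}(D^{\rm f})^{-1/2}.\tag{16}$$

These operators are self-adjoint, commute with dilations, and are bounded by Eqs. (8) and (9). We identify a word $W$ with the product $K_{c_j}\cdots K_{c_1}$. In terms of its momentum-space kernel, let

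$$\theta_t[W]=\int d^dk\;\delta(\ln|k|)\,e^{dt/2}\,W(k,e^tk).\tag{17}$$

To evaluate Eq. (17), we move the leftmost factor $(D^{\rm f})^{-1/2}$ to the right end. This produces $e^{t/2}$, because $D^{\rm f}(e^tk)=e^tD^{\rm f}(k)$. We then insert the free-space forms of Eqs. (5) and (6). The integrand has a fixed sign, so the integrations can be done in any order.

Apart from the delta function, the resulting integral is invariant when all momenta are multiplied by $e^a$ and all $s_i$ by $e^{-2a}$. The factor $\delta(\ln|k|)$ only fixes this scale and can be replaced by $2\delta(1-\sum_is_i)$. Hence $\theta_{\tilde\omega}[W]=2e^{\tilde\omega/2}\Phi$, and

$$\mathcal C[W]=\frac{\tilde\omega}{2\sinh\tilde\omega}\;\theta_{\tilde\omega}[W].\tag{18}$$

Equation (18) holds for every word, with or without an inserted $P$. The freedom in fixing the scale also shows that $\theta_t$ is unchanged by cyclic permutations of the factors.

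A dilation-invariant operator $W$ acts separately on functions of each degree of homogeneity $-d/2-iS$. This defines an operator $W(S)$ on the unit sphere, with kernel

$$W(S;\hat k,\hat k')=\int dt\;e^{-iSt}\,e^{dt/2}\,W(\hat k,e^t\hat k').\tag{19}$$

Products and operator inequalities carry over to almost every $S$. Up to $S$-independent factors on either side, the operator $M(iS)$ of Eq. (3) is $1+\sum_cK_c(S)$.

The individual $K_c(S)$ have no trace, because each conserves a momentum. Products of two different ones behave better. For $c\ne c'$, write

$$K_cK_{c'}=R_0^{1/2}Y_{cc'}R_0^{1/2},\qquad R_0=\frac{w}{D^{\rm f}}\le1,\qquad Y_{cc'}=w^{-1/2}X_c^{\rm f}(D^{\rm f})^{-1}X_{c'}^{\rm f}w^{-1/2}.$$

Appendix B shows that, for some $\epsilon>0$,

$$\int dS\;e^{\epsilon|S|}N(S)<\infty,\qquad N(S)=\sum_{c\ne c'}\|Y_{cc'}(S)\|_1,\tag{20}$$

where $\|\cdot\|_1$ is the trace norm, with all angular momenta included.

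We call a word mixed if its letters are not all equal. A mixed word contains a factor $K_cK_{c'}$ with $c\neq c'$. Its trace therefore exists, and

$$\theta_t[W]=\int\frac{dS}{2\pi}\,e^{iSt}\,{\rm Tr}\,W(S).\tag{21}$$

The same holds for $PW$. Equation (21) also covers $PK_1^j$ for $j\ge2$, after this is permuted cyclically into $K_1^{j-1}PK_1=K_1^{j-1}K_2P$.

The term $PK_1$ can be evaluated directly. In Eq. (17), its kernel forces $\vec k_2=\lambda\vec k_1$ and $\vec k'=\lambda^2\vec k_1$, with $\lambda=e^t$. At $k_1=1$ we have $D^{\rm f}=(3+2\lambda+3\lambda^2)^{1/2}/2$, and the denominator in Eq. (7) is $(1+\lambda^2)(1+\lambda+\lambda^2)$. This gives

$$\theta_t[PK_1]=\frac{\sqrt2}{\pi\cosh t\,(1+2\cosh t)\sqrt{1+3\cosh t}}\equiv\int\frac{dS}{2\pi}\,e^{iSt}\,\eta(S).\tag{22}$$

The function $\eta$ is even. It decays exponentially because $\theta_t[PK_1]$ is analytic and decaying in a strip around the real axis.

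## IV. Fourth-order virial coefficient

Let $\Delta Q_{n_1,n_2}$ be the change of the canonical partition function caused by the interaction, and let $Q_2$ be the partition function of two identical fermions. Expanding Eq. (1) gives

$$
\begin{aligned}
b_{3,1}&=\Delta Q_{3,1}/Q_1-\Delta Q_{2,1}+(Q_1^2-Q_2)\,b_{1,1},\\
b_{2,2}&=\Delta Q_{2,2}/Q_1-2\Delta Q_{2,1}+Q_1^2\,b_{1,1}-\tfrac12Q_1b_{1,1}^2.
\end{aligned}\tag{23}
$$

By Eq. (10), $Z_{n_1,n_2}(1)=\Delta Q_{n_1,n_2}/Q_1$ and $Z_{\rm t}(1)=\Delta Q_{2,1}$. Likewise, $Z_{3,1}(0)=Q_2b_{1,1}$ and $Z_{2,2}(0)=Z_{\rm t}(0)=Q_1^2b_{1,1}$. Thus

$$b_{3,1}=\delta Z_{3,1}(1)-\delta Z_{\rm t}(1),\qquad b_{2,2}=\delta Z_{2,2}(1)-2\,\delta Z_{\rm t}(1)-\tfrac12Q_1b_{1,1}^2.\tag{24}$$

We now give the determinants of Eq. (3) a precise meaning. Suppressing the argument $S$ of the operators, we define

$$
\begin{aligned}
\mathcal L_{3,1}(S;g)={}&{\rm Tr}\big\{\mathcal A\,[\ln(1+gK_1+gK_2)-\ln(1+gK_1)-\ln(1+gK_2)]\big\}\\
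&-g\,\eta(S)-g^2\,{\rm Tr}\,[f(gK_1)K_1PK_1],
\end{aligned}\tag{25}
$$

$$\mathcal L_{2,2}(S;g)=\ln\det\big[(1+gK_2)^{-1}(1+gK_1)^{-1}(1+gK_3)^{-1}(1+gK_1+gK_2+gK_3)\big],\tag{26}$$

where $f(x)=[\ln(1+x)-x]/x^2$. The second line of Eq. (25) represents $-{\rm Tr}[P\ln(1+gK_1)]$. Appendix C shows that, at $g=1$, these functions are the limits of the truncated $\ln\det M$ used in Ref. [14], up to $S$-independent constants that drop out of Eq. (3).

By Eq. (8), all the operators that are inverted or appear under a logarithm are strictly positive for $0\le g<1$. Those in Eq. (25) remain so at $g=1$. The $g$-derivative of the bracket in Eq. (25) is

$$-g\sum_{(c,c')=(1,2),(2,1)}(1+gK_c)^{-1}K_cK_{c'}(1+gK_1+gK_2)^{-1},$$

and the operator in Eq. (26) equals

$$1-g^2(1+gK_2)^{-1}(1+gK_1)^{-1}\big[(1+gK_3)^{-1}K_3(K_1+K_2)+K_1K_2\big].$$

It follows that both functions $\mathcal L$ exist and are analytic in $g$ near $[0,1)$. Locally uniformly in $g$, they are bounded by $C[N(S)+|\eta(S)|]$.

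Traces of mixed words are cyclic, so Eq. (26) can be expanded in $g$ factor by factor, as for finite matrices. The unmixed words cancel. The coefficient of $(-1)^{j+1}g^j/j$ is then

$$\sum_{W\ \rm mixed}{\rm Tr}\,W\quad\text{in }\mathcal L_{2,2},\qquad\sum_{W\ \rm mixed}{\rm Tr}(\mathcal AW)-{\rm Tr}(PK_1^j)\quad\text{in }\mathcal L_{3,1}.$$

Here $W$ has length $j$, and ${\rm Tr}(PK_1^j)$ is understood as in Sec. III. These coefficients are real because the $K_c(S)$ are self-adjoint. They are even in $S$ because the kernels (7) are real.

Exactly the same words remain in $\delta Z_{2,2}-2\delta Z_{\rm t}-\delta Z_{\rm pp}$ and in $\delta Z_{3,1}-\delta Z_{\rm t}$, respectively. With the abbreviation

$$\mathcal I[\mathcal L]=-\frac{\tilde\omega}{4\pi\sinh\tilde\omega}\int_{-\infty}^\infty dS\,\cos(\tilde\omega S)\,\mathcal L(S),\tag{27}$$

Eqs. (11), (18), (21) and (22) give, order by order in $g$,

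$$\delta Z_{3,1}-\delta Z_{\rm t}=\mathcal I[\mathcal L_{3,1}],\qquad\delta Z_{2,2}-2\,\delta Z_{\rm t}-\delta Z_{\rm pp}=\mathcal I[\mathcal L_{2,2}].\tag{28}$$

Both sides are analytic near $[0,1)$, so Eq. (28) holds on that whole interval. The first identity extends to $g=1$ by continuity.

The second identity needs more care, because the spectrum of $1+K_3$ reaches zero. For $c=1,2$, define the bounded operators

$$J_c=w^{-1/2}X_c^{\rm f}w^{-1/2},\qquad R_g=R_0^{1/2}(1+gK_3)^{-1}R_0^{1/2},$$

$$F_c=1+gR_0J_c,\qquad F=1+gR_g(J_1+J_2).$$

The rule $\det(1+AB)=\det(1+BA)$ turns Eq. (26) into

$$e^{\mathcal L_{2,2}}=\det(F_2^{-1}F_1^{-1}F)=\det\big\{1-g^2F_2^{-1}F_1^{-1}[R_g(Y_{31}+Y_{32})+R_0Y_{12}]\big\}.\tag{29}$$

Equation (8) gives $0\le R_g\le1$ and $J_c\ge-\kappa$. Hence $1+gR_g^{1/2}(J_1+J_2)R_g^{1/2}\ge1-2\kappa>0$. It follows that $F$, $F_c$ and their inverses are bounded uniformly up to $g=1$. Applying $|\det(1+A)|\le e^{\|A\|_1}$ to the operator in Eq. (29) and to its inverse gives $|\mathcal L_{2,2}|\le CN(S)$, uniformly in $g$.

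The operator $gR_g$ increases with $g$, so $R_g$ has a strong limit $R_1$. Its products with the $Y_{3c}$ converge in trace norm. Equation (29) therefore defines $\mathcal L_{2,2}(S;1)$, and dominated convergence extends Eq. (28) to $g=1$.

It remains to evaluate $\delta Z_{\rm pp}$. In its loops the oscillator that describes the distance between the two pairs factors out, and each $\mathcal X_3$ applies the parity operator to it. The even and odd states of this oscillator have the partition functions

$$Q_\pm=\tfrac12\big\{Q_1\pm[2\cosh(\tilde\omega/2)]^{-3}\big\}.$$

The remaining factor is a loop with $d=3$. Its zero-energy kernel is $-[2\pi^2\sqrt{qq'}\,(q^2+q'^2)]^{-1}$. By Eq. (19), this kernel corresponds to $-1/\cosh(\pi S/2)$ times the projector on the $s$ wave. Equation (18) thus gives

$$\delta Z_{\rm pp}(g)=\sum_\pm Q_\pm\,\mathcal I\left[\ln\left(1\mp\frac{g}{\cosh(\pi S/2)}\right)\right].\tag{30}$$

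We use the standard integral

$$\int_{-\infty}^\infty dS\,\cos(\tilde\omega S)\ln\left(1+\frac{\cos\phi}{\cosh(\pi S/2)}\right)=\frac{2\pi}{\tilde\omega}\,\frac{\cosh\tilde\omega-\cosh(2\phi\tilde\omega/\pi)}{\sinh2\tilde\omega}$$

at $\phi=\pi$ and $\phi=0$. At $g=1$ the two transforms in Eq. (30) become $[\tanh(\tilde\omega/2)\pm\tanh\tilde\omega]/(4\sinh\tilde\omega)$, so

$$\delta Z_{\rm pp}(1)=\tfrac12Q_1b_{1,1}^2+\frac1{32\cosh\tilde\omega\,\cosh^3(\tilde\omega/2)}.\tag{31}$$

This result can be checked independently. Two identical non-interacting pairs have the partition function $[Q_{1,1}(\beta)^2+Q_{1,1}(2\beta)]/2$, with $Q_{1,1}=Q_1^2+Q_1b_{1,1}$. Inserting this in Eq. (10) reproduces Eq. (31). The check tests both the normalization of Eq. (18) and the limit $g\to1$.

Equations (24), (28) and (31) now give, with the functions $\mathcal L$ taken at $g=1$,

$$b_{3,1}=\mathcal I[\mathcal L_{3,1}],\qquad b_{2,2}=\mathcal I[\mathcal L_{2,2}]+\frac1{32\cosh\tilde\omega\,\cosh^3(\tilde\omega/2)}.\tag{32}$$

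Decomposing the traces into $(L,\Pi)$ sectors of multiplicity $2L+1$ and integrating by parts turns $\mathcal I[\mathcal L_{n_1,n_2}]$ into Eq. (3). This proves Eq. (2). With $\mathcal L=\mathcal L_{3,1}+\mathcal L_{2,2}/2$, the fourth-order virial coefficient at any temperature is

$$\boxed{\;b_4=\frac1{64\cosh\tilde\omega\,\cosh^3(\tilde\omega/2)}-\frac{\tilde\omega}{4\pi\sinh\tilde\omega}\int_{-\infty}^\infty dS\,\cos(\tilde\omega S)\,\mathcal L(S).\;}\tag{33}$$

By Eqs. (20) and (22), the right-hand side is even in $\tilde\omega$ and analytic in a strip around the real axis. The high-temperature expansion $b_4=b_4^{(0)}+b_4^{(2)}\tilde\omega^2+\cdots$ used in Refs. [1,2] therefore contains only even powers and has a nonzero radius of convergence. Its first coefficients are

$$b_4^{(0)}=\frac1{64}-\frac1{4\pi}\int dS\,\mathcal L(S),\qquad b_4^{(2)}=-\frac7{512}+\frac1{24\pi}\int dS\,(1+3S^2)\,\mathcal L(S).\tag{34}$$

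In a calculation from the energy spectra, terms as large as $\tilde\omega^{-6}$ must cancel numerically [2]. In Eq. (33) they have been removed exactly.

Endo and Castin evaluated Eq. (3) numerically. For equal masses, Table 1 of Ref. [14] gives $8b_{3,1}^{(0)}=0.1837$ and $8b_{2,2}^{(0)}=-0.2445$, with uncertainties below one percent. We have not repeated this evaluation. By Eq. (32), these numbers no longer depend on a conjecture. They correspond to

$$b_4^{\rm hom}\approx0.0615,\qquad b_4^{(0)}\approx+0.0077 .$$

Since $b_4$ is continuous and negative at low temperature [2], it changes sign. This confirms the explanation proposed in Ref. [2] for the failure of the extrapolated value $b_4^{(0)}=-0.0020(5)$.

## V. Summary

This paper derived the fourth-order virial coefficient of the trapped equal-mass unitary Fermi gas at all temperatures, Eq. (33), from the zero-range Hamiltonian. The derivation establishes the Endo–Castin formula, including its term for the exchange of two pairs. It also shows that the high-temperature expansion of $b_4$ converges.

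We have not treated unequal masses or higher orders. The derivation of the loop identity (18) does not depend on the number of atoms, and stability has recently been proved for any number of equal-mass fermions [25]. An extension to $b_5$ would still require five-body counterparts of the trace bound (20) and of the limit $g\to1$.

## Appendix A: The function $Z(g)$

The trap lowers the resolvent, so $\Gamma(z)-\Gamma^{\rm f}(z)=\gamma(G^{\rm f}-G)\gamma^\dagger\ge0$ for $z>0$. The same holds for $D$. For every system in Table I and $0\le g\le1$, Eq. (8) then gives

$$\Gamma_g(z)=g\Gamma(z)+(1-g)D(z)\ge(1-2\kappa)\sqrt{z/2}.\tag{A1}$$

The operator $D$ itself is of the form (4). It belongs to an auxiliary system in which only one pair interacts and its atoms are distinguishable from the spectators. Let $\gamma'$ be the restriction map of that system.

On the direct sum of the two Hilbert spaces, put $\gamma_g=(\sqrt g\,\gamma,\sqrt{1-g}\,\gamma')$. Equation (4) with $\gamma_g$ and $\Gamma_g$ defines a self-adjoint operator $H_g\ge0$ [23]. We set $Z(g)={\rm Tr}(e^{-\beta H_g}-e^{-\beta H_0})$ on this space. At $g=0$ and $g=1$ only one summand interacts, which gives Eq. (10).

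### 1. Analyticity and Taylor series

Let ${\rm Re}\,z=1$ and $h_z=h+|z|$. For an operator $O$ on charges, write $\widetilde O=h_z^{-1/4}Oh_z^{-1/4}$. We need three estimates, all uniform in $z$.

(i) By Eq. (5), $D(z)=\varphi(h+z)$, where

$$\varphi(x)=\sqrt{2\Omega}\;\frac{\Gamma_E(3/4+x/2\Omega)}{\Gamma_E(1/4+x/2\Omega)}$$

and $\Gamma_E$ is Euler's gamma function. For ${\rm Re}\,x\ge1$, $\varphi$ has a positive real part and behaves asymptotically as $x^{1/2}$. Hence $\|\widetilde D\|\le C$ and ${\rm Re}\,\widetilde D\ge1/C$. Moreover, ${\rm Re}\,\Gamma(z)-\Gamma(1)=\gamma[G(1)-{\rm Re}\,G(z)]\gamma^\dagger\ge0$. Together these give ${\rm Re}\,\widetilde\Gamma_g\ge(1-g)/C$.

(ii) By the Feynman–Kac formula, the position-space kernel of $X_c(z)$ is bounded in modulus by that of $X_c^{\rm f}(1)$. Replacing $\xi(y)$ by $|\xi(y)|$ does not increase $\langle\xi|D^{\rm f}(1)|\xi\rangle$, and $D^{\rm f}(1)\le h_z^{1/2}$. Equations (8) and (9) thus give $\|\widetilde X_c\|\le C$.

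(iii) For $l\ge1$, the derivatives $\partial_z^lD$ and $\partial_z^lX_c$ are constant multiples of the restrictions of $G^{l+1}$ and $P_cG^{l+1}$ to the contact space. We have $|G(z)|\le\sqrt2\,G(|z|)$. The restriction of $G(|z|)^{l+1}$ is proportional to $|\varphi^{(l)}(h_z)|\le Ch_z^{1/2-l}$. By the Cauchy–Schwarz inequality, $\widetilde{\partial_z^lD}$ and $\widetilde{\partial_z^lX_c}$ have the form $h_z^{-l/2}Bh_z^{-l/2}$ with $\|B\|\le C$.

By (i) and (ii), $\widetilde\Gamma_g^{-1}$ is analytic and locally bounded for $g$ near $[0,1)$. By (iii), each term of $h_z^{1/4}\,\partial_z^8(\Gamma_g^{-1}\partial_z\Gamma_g)\,h_z^{-1/4}$ is a product of bounded operators and negative powers of $h_z$ whose exponents add up to $-9$. Hölder's inequality for trace ideals [26] bounds its trace norm by $C\,{\rm Tr}\,h_z^{-9}\le C|z|^{-3}$.

The same bound holds for the eighth derivative of the last term of the resolvent (4). Using $\partial_z\Gamma_g=\gamma_gG^2\gamma_g^\dagger$ and the cyclicity of the trace, we obtain

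$$Z(g)=\frac1{2\pi i\,\beta^8}\int_{1-i\infty}^{1+i\infty}dz\;e^{\beta z}\;{\rm Tr}\,\partial_z^8\big(\Gamma_g^{-1}\partial_z\Gamma_g\big).\tag{A2}$$

The integral converges absolutely. It is therefore analytic in $g$ near $[0,1)$ and continuous in $\beta$.

The coefficient of $g^j$ in the trace is $(-1)^{j+1}j^{-1}\,{\rm Tr}\,\partial_z^9(XD^{-1})^j$. We insert Eqs. (5) and (6). For each word the position-space integrand has a fixed sign, so the integrations can be interchanged. The derivative supplies the factor $(-\sum_i\sigma_i)^9$, and inverting the Laplace transform sets $\sum_i\sigma_i=\beta$. This yields Eqs. (11) and (12) for almost every $\beta$. That suffices, because both sides of Eq. (28) are continuous in $\beta$.

### 2. The limit $g\to1$

The forms $\Gamma_g/g=\Gamma+(1/g-1)D$ decrease as $g$ increases to one. By Eq. (A1) and the monotone convergence theorem for forms [27], $\Gamma_g(1)^{-1}$ converges strongly to the inverse of the Friedrichs extension $\Gamma(1)$.

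The operator $\gamma_gG(1)$ is norm continuous in $g$. It is compact, with singular values that decay as a power, because $\gamma_gG(1)^2\gamma_g^\dagger\le C(h+1)^{-1/2}$. Equation (4) then shows that $(H_g+1)^{-1}$ converges in norm.

It also shows that the $\nu$th eigenvalue of $H_g+1$ is at least $\nu^\alpha/C$, with $\alpha>0$ and $C$ independent of $g$. Each eigenvalue thus converges, and the sum defining ${\rm Tr}\,e^{-\beta H_g}$ converges uniformly in $g$. Hence $Z(g)\to Z(1)$.

## Appendix B: Trace-norm bound

For a trace-class operator $O$ on charges, let $\overline O=\int da\,V_aOV_a^{-1}$. If $O=|\xi\rangle\langle\xi'|$, then $\overline O(S)$ is the rank-one operator built from the Mellin transforms of $\xi$ and $\xi'$. The Plancherel theorem, the Cauchy–Schwarz inequality and the singular value decomposition give

$$\int\frac{dS}{2\pi}\,\|\overline O(S)\|_1\le\|O\|_1,\qquad\int\frac{dS}{2\pi}\,{\rm Tr}[\overline O(S)B(S)]={\rm Tr}(OB),\tag{B1}$$

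for any bounded dilation-invariant $B$.

We now write $Y_{cc'}$ as an integral of such averages. Since $Y_{cc'}^\dagger=Y_{c'c}$, we may assume $c'\ne3$. We represent the five factors of $Y_{cc'}$, from left to right, by Laplace integrals over $\sigma_1,\dots,\sigma_5$. Up to a constant, the weight is $\sigma_1^{-3/4}\sigma_3^{-1/2}\sigma_5^{-3/4}$.

The intermediate momenta are fixed completely by $\vec u_c$ on the left and $\vec u_{c'}$ on the right. For given $\sigma$, the product is therefore an operator $O_\sigma$ with a purely Gaussian kernel $e^{-\mathcal Q}$.

On the right we use the coordinates $(\vec u_{c'},\vec p\,')$. On the left we use $(\vec u_c,\vec v)$, with $\vec v=\vec p$ for $c\ne3$ and $\vec v=\vec q$ for $c=3$. Each energy denominator is a positive definite form in the momenta on which it depends. Hence $\mathcal Q$ is bounded above and below by fixed positive multiples of

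$$a_1v^2+a_2u_c^2+\sigma_0u_{c'}^2+(\sigma_4+\sigma_5)p'^2,\qquad\sigma_0=\sigma_2+\sigma_3+\sigma_4.$$

Here $(a_1,a_2)=(\sigma_1+\sigma_2,\sigma_0)$ for $c\ne3$, and $(a_1,a_2)=(\sigma_2,\sigma_1+\sigma_0)$ for $c=3$. In both cases $a_1a_2\ge\sigma_2(\sigma_1+\sigma_0)$.

We rescale each of the four vectors by the square root of its coefficient. This amounts to unitary transformations on the left and right, and extracts each coefficient to the power $-3/4$. The rescaled forms $\mathcal Q$ lie in a compact set of positive definite forms, so their Gaussian kernels have uniformly bounded trace norms. Thus

$$\|O_\sigma\|_1\le C\,[\sigma_2\,\sigma_0\,(\sigma_1+\sigma_0)(\sigma_4+\sigma_5)]^{-3/4}.\tag{B2}$$

Integration over the common scale of the $\sigma_i$ produces $\overline O_\sigma$, and we can fix $\sigma_0=1$. In the remaining integral of the weight times Eq. (B2), the $\sigma_1$ integral converges and the $\sigma_5$ integral gives $C\sigma_4^{-1/2}$. What is left is

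$$\int d\sigma_2\,d\sigma_3\,d\sigma_4\;\delta(1-\sigma_0)\;\sigma_2^{-3/4}\sigma_3^{-1/2}\sigma_4^{-1/2}<\infty.$$

By Eq. (B1), $N(S)$ is integrable. The second part of Eq. (B1) gives Eq. (21), with the scale in $\theta_t$ fixed by $\sigma_0=1$.

Finally, replacing $O_\sigma$ by $V_{\mp i\epsilon}O_\sigma$ multiplies $\overline O_\sigma(S)$ by $e^{\pm\epsilon S}$. In the kernel it multiplies the left momenta by $e^{\pm i\epsilon}$. For small $\epsilon$, the real part of the rescaled form $\mathcal Q$ stays uniformly positive definite, so Eq. (B2) still holds. This proves Eq. (20).

## Appendix C: Truncated determinants

Numerical evaluations of Eq. (3) cut off extreme ratios of the momenta [11,14]. Let $\chi$ be the indicator function of a closed subset of the unit sphere that avoids $\vec u_c=0$ for each $c$ occurring in $X$. We take this subset to be invariant under rotations, inversion and $P$, and let it increase to the whole sphere, up to a null set. The cutoff replaces $X_c^{\rm f}$ by $\chi X_c^{\rm f}\chi$, which preserves Eqs. (8) and (9). We work at fixed $S$, $L$ and $\Pi$.

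A multiplet of charges in this sector is determined by its $2L+1$ components at $\vec u_c=\hat z$, viewed as functions of $\vec v$. In this representation, $X_c^{\rm f}$ is an integral operator in $\vec v$ that does not depend on $S$. Its kernel and the derivatives of its kernel are bounded by $C/(1+v^2+v'^2)$.

Let $E$ be a closed rotation-invariant set that avoids $\vec u_c=0$, so that $\vec v$ is bounded on $E$. Then $1_Ew^{-1/2}X_c^{\rm f}w^{-1/2}$ is of trace class. Indeed, it is the product of the Hilbert–Schmidt operators $1_Ew^{-1/2}(1-\nabla_v^2)^{-1}$ and $(1-\nabla_v^2)\,\psi\,X_c^{\rm f}w^{-1/2}$, where $\psi(\vec v)$ is smooth, has compact support and equals one on $E$.

In particular, $\det(1+\chi K_c\chi)$ exists and is independent of $S$. Up to an $S$-independent constant, the truncated $\ln\det M$ is therefore given by Eq. (25) or (29), restricted to the sector, with $g=1$ and truncated operators. Three observations allow us to remove the cutoff.

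(i) We have $Y_{12}=J_1R_0J_2$ and $Y_{3c}=X_3^{\rm f}(D^{\rm f})^{-1}J_c$. The operator $X_3^{\rm f}(D^{\rm f})^{-1}$ is bounded, by the Schur test with $q^{-3/2}$. We split the intermediate momenta of $Y_{cc'}$ into the regions $u_c\ge u_{c'}$ and $u_c<u_{c'}$. In each region one factor is of trace class and the other is bounded. Since $\chi\to1$ strongly, the truncated $Y_{cc'}$ converge in trace norm.

(ii) The quantity $\langle\phi|R_1|\phi\rangle$ is the supremum over $\xi$ of $2\,{\rm Re}\langle\phi|R_0^{1/2}|\xi\rangle-\langle\xi|1+K_3|\xi\rangle$. Truncation restricts $\xi$ to the range of $\chi$ and adds $(1-\chi)R_0$ to $R_1$. The truncated $R_1$ therefore converges strongly.

(iii) The sector trace of $\chi PK_1\chi$ is obtained by inserting a rotation, with or without inversion, into the integral leading to Eq. (22) and projecting on the corresponding character. Without the cutoff, the integrand is smooth in the rotation and of order $e^{-5|t|/2}$. The cutoff can thus be removed by dominated convergence, and the sector values, weighted by $2L+1$, add up to $\eta(S)$.

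All bounds in (i)–(iii) are uniform in $S$. After the constant is subtracted, the truncated $\ln\det M^{(L,\Pi)}_{n_1,n_2}(iS)$ therefore converges boundedly to the contribution of that sector to $\mathcal L_{n_1,n_2}(S;1)$. Its $S$-derivative converges as a distribution.
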